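# A short proof that unfoldable cardinals can be made indestructible by Cohen forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamkins proved that any unfoldable cardinal $\kappa$ can be made indestructible by every $\mathrm{Add}(\kappa,\mu)$, using a preparation of size $\kappa$. We give a short proof with a simpler preparation: add a Cohen subset to each inaccessible $\gamma\le\kappa$ such that $V_\gamma\preceq V_\kappa$. The proof needs no fast function, no extender representation of embeddings, and no construction of generic filters by diagonalization.

## 1. Introduction

Let $M$ be a transitive set with $\kappa\in M$. A *$\theta$-unfolding* of $M$ consists of a transitive set $M'$ and an elementary embedding $i:M\to M'$ with critical point $\kappa$ and $i(\kappa)>\theta$. An inaccessible cardinal $\kappa$ is *unfoldable* if every such $M$ of size $\kappa$ has a $\theta$-unfolding for every ordinal $\theta$. This notion is due to Villaveces [10]. Unfoldable cardinals are weakly compact, and hence Mahlo.

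**Theorem** (Hamkins [5]). *If $\kappa$ is unfoldable, then there is a forcing extension, by forcing of size $\kappa$, in which $\kappa$ is unfoldable and remains so after forcing with $\mathrm{Add}(\kappa,\mu)$, for any $\mu$.*

### Previous work

Hamkins first adds a Woodin fast function $f$ and then iterates Cohen forcing along $\operatorname{dom}(f)$. Given a $\theta$-unfolding $j$, he uses $f$ to arrange that the image of the iteration does nothing in the interval $(\kappa,\theta]$. He then builds the generic filters needed to lift $j$. To my knowledge, this is the only published proof of the theorem under its stated hypothesis.

Villaveces and Leshem obtained the failure of the GCH at an unfoldable cardinal by class forcing over $L$; see the account in [5]. Johnstone [9] and Hamkins–Johnstone [6] obtained indestructibility under much larger classes of forcing. They assume that $\kappa$ is *strongly* unfoldable, which an unfoldable cardinal need not be [5]. Cody, Gitik, Hamkins and Schanker [2, §3] give a direct lifting argument that preserves unfoldability. They too start from strong unfoldability, and they point out that mere unfoldability does not provide the gap $(\kappa,\theta]$ that their argument needs.

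### What is new

We prove the theorem, over any model of ZFC, using the following forcing. Let

$$S=\{\gamma<\kappa:\gamma\text{ is inaccessible and }V_\gamma\prec V_\kappa\}.$$

Let $\mathbb P$ be the Easton-support iteration of length $\kappa$ that forces with $\mathrm{Add}(\gamma,1)$ at each $\gamma\in S$ and is trivial elsewhere. The preparation is

$$\mathbb Q=\mathbb P*\mathrm{Add}(\kappa,1).$$

The new point is that the gap need not reach $\theta$. Let $\lambda$ be the first stage of $j(\mathbb P)$ above $\kappa$, wherever it happens to lie. Closure of the tail forcing yields $\eta$-unfoldings for all $\eta<\lambda$. By the definition of $S$, this fact transfers from $\lambda$ to $j(\kappa)$, which is above $\theta$.

The other ingredients are known.

- Lifting an embedding in a further generic extension, below a master condition, and recovering a witness by closure is Silver's method; see [3].
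- Placing a restriction of an embedding inside its target is Hauser's trick [7]. It is combined with the Löwenheim–Skolem theorem in [4, Lemma 5].
- Our use of elementarity to lengthen unfoldings is similar to [10, Proposition 2.3].
- The reduction from many Cohen sets to one is due to Villaveces [10, Fact 3].

All of these arguments are given below. Only textbook facts about forcing are quoted.

## 2. Preliminaries

$\mathrm{ZFC}^-$ is ZFC without Power Set, formulated with Collection and the well-ordering principle. Being a $\theta$-unfolding of $M$ is absolute for transitive models of $\mathrm{ZFC}^-$, because satisfaction in set structures is absolute.

Conditions in $\mathrm{Add}(\gamma,1)$ are binary sequences of length less than $\gamma$, and we identify a generic filter with its union. Conditions in an iteration are written as functions on their supports.

We use three standard facts; see [1], [3, §§7, 9] or [8, Chapters 16, 21]. The first two hold for the Easton-support iteration of Cohen forcing along any unbounded set of inaccessibles below a Mahlo cardinal $\kappa$. Our set $S$ is unbounded because $\{\gamma<\kappa:V_\gamma\prec V_\kappa\}$ is club.

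**(F1) Size.** $\mathbb P\subseteq V_\kappa$, and $\mathbb P$ is $\kappa$-c.c. and preserves the inaccessibility of $\kappa$. In particular, every condition in the $\mathrm{Add}(\kappa,1)$ of $V^{\mathbb P}$ has a name in $V_\kappa$. Passing to a dense subset, we may therefore assume that $\mathbb Q\subseteq V_\kappa$, so that $|\mathbb Q|=\kappa$.

**(F2) Factorization.** If $\gamma<\lambda$ are consecutive elements of $S$, then $\mathbb P$ factors canonically as $\mathbb P_\gamma*\mathrm{Add}(\gamma,1)*\dot{\mathbb R}$, where $\dot{\mathbb R}$ is forced to be ${<}\lambda$-closed.

**(F3) Lifting.** Let $j:W\to N$ be an elementary embedding between transitive models of $\mathrm{ZFC}^-$. Let $g$ be $W$-generic for a poset in $W$, and let $h$ be $N$-generic for the image of that poset. If $j[g]\subseteq h$, then $j$ extends to an elementary embedding $W[g]\to N[h]$.

Say that a relation $C\subseteq\eta\times\eta$ *codes* a set $x$ if $(\eta,C)$ is isomorphic to $(\operatorname{trcl}\{x\},\in)$. Any transitive model of $\mathrm{ZFC}^-$ containing $C$ then contains $x$, by the Mostowski collapse.

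**Lemma** ($\mathrm{ZFC}^-$). *If $|M|=\kappa\le\eta$ and $M$ has an $\eta$-unfolding, then it has one that is coded by a subset of $\eta\times\eta$.*

*Proof.* Given an $\eta$-unfolding $i:M\to M'$, take $X\preceq M'$ of size $|\eta|$ with $\operatorname{ran}(i)\cup(\eta+1)\subseteq X$. The transitive collapse $\pi:X\to M''$ fixes every ordinal $\le\eta$. So $\pi\circ i:M\to M''$ is an $\eta$-unfolding, and it has hereditary size $|\eta|$. ∎

## 3. The proof

**Proposition.** *If $\kappa$ is unfoldable and $K=G*A$ is $V$-generic for $\mathbb Q$, then $\kappa$ is unfoldable in $V[K]$.*

*Proof.* By (F1) and the closure of $\mathrm{Add}(\kappa,1)$, the cardinal $\kappa$ is inaccessible in $V[K]$. Fix an ordinal $\theta$ and a transitive $M\in V[K]$ of size $\kappa$ with $\kappa\in M$. We must find a $\theta$-unfolding of $M$ in $V[K]$.

Choose $E\subseteq\kappa\times\kappa$ in $V[K]$ whose Mostowski collapse is an isomorphism $e:(\kappa,E)\cong(M,\in)$. Let $\dot E\subseteq V_\kappa$ be a nice $\mathbb Q$-name for $E$.

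In $V$, take a transitive $W\prec H_{\kappa^+}$ of size $\kappa$ with $V_\kappa,S,\mathbb P,\mathbb Q,\dot E\in W$, and take any $\theta$-unfolding $j:W\to N$. For $\alpha\le j(\kappa)$, write $N_\alpha$ for $(V_\alpha)^N$.

Since $j$ fixes $V_\kappa$ pointwise, we have $N_\kappa=V_\kappa\prec j(V_\kappa)=N_{j(\kappa)}$. Also, $\kappa$ is inaccessible in $N$. Hence $\kappa\in j(S)$. Let $\lambda$ be the next element of $j(S)$. Then

$$N_\lambda\prec N_{j(\kappa)},\tag{1}$$

and both are models of ZFC.

Each $Y\subseteq V_\kappa$ in $W$ equals $j(Y)\cap V_\kappa$, and so belongs to $N_\lambda$. In particular, $\mathbb Q,\dot E\in N_\lambda$. It follows that $E$, $e$ and $M$ belong to both $W[K]$ and $N_\lambda[K]$.

**Step 1: lift $j$ in a further extension.** Fact (F2) concerns only objects of hereditary size at most $\kappa$. It therefore holds in $W$, and by elementarity it holds of $j(\mathbb P)$ in $N$. The first $\kappa$ stages of $j(\mathbb P)$ form $\mathbb P$, so $j(\mathbb P)$ factors in $N$ as

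$$\mathbb P*\mathrm{Add}(\kappa,1)*\dot{\mathbb R},$$

where $\mathbb R=\dot{\mathbb R}_K$ is ${<}\lambda$-closed in $N[K]$. Here $W[G]$, $N[G]$ and $V[G]$ have the same $\mathrm{Add}(\kappa,1)$, by (F1).

Force over $V[K]$ to add a generic $H\subseteq\mathbb R$. The sequence $A:\kappa\to2$ is a condition in $\mathrm{Add}(j(\kappa),1)^{N[K][H]}$. Force again to add a generic $A^*$ for this poset that extends $A$.

We have $j[G]=G\subseteq K*H$, so by (F3) the embedding $j$ lifts to $W[G]\to N[K][H]$. This lift fixes each proper initial segment of $A$, and these are initial segments of $A^*$. So it lifts again, to

$$j^*:W[K]\to N^*=N[K][H][A^*].$$

For $\alpha<\kappa$ we have $j^*(e(\alpha))=j^*(e)(\alpha)$. Therefore

$$j^*{\restriction}M=j^*(e)\circ e^{-1}\in N^*.$$

This map $M\to j^*(M)$ is an $\eta$-unfolding of $M$ for every $\eta<j(\kappa)$.

**Step 2: shrink the unfolding.** Let $\kappa\le\eta<\lambda$. By the Lemma, applied in $N^*$, some $C\subseteq\eta\times\eta$ in $N^*$ codes an $\eta$-unfolding of $M$. The model $N^*$ arises from $N[K]$ by two successive ${<}\lambda$-closed forcings, so $C\in N[K]$. A nice $\mathbb Q$-name for $C$ in $N$ has rank below $\lambda$. Thus $C$, and with it the unfolding that it codes, belongs to $N_\lambda[K]$. We conclude that

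$$N_\lambda[K]\models\text{“the collapse of }(\kappa,E)\text{ has an }\eta\text{-unfolding for every ordinal }\eta\text{.”}\tag{2}$$

This is a statement about the set $N_\lambda[K]\in V[K]$, and it does not mention $H$ or $A^*$. By absoluteness of satisfaction, it holds in $V[K]$.

**Step 3: apply elementarity.** Let $\varphi(\kappa,E)$ be the statement quoted in (2). Some $q\in K$ forces $\varphi(\check\kappa,\dot E)$ over $N_\lambda$. By (1) and the definability of forcing, $q$ forces the same statement over $N_{j(\kappa)}$. Hence

$$N_{j(\kappa)}[K]\models\varphi(\kappa,E).$$

Since $\theta<j(\kappa)$, there is a $\theta$-unfolding of $M$ in $N_{j(\kappa)}[K]\subseteq V[K]$. ∎

*Proof of the Theorem.* The forcing $\mathbb Q$ has size $\kappa$, and $\kappa$ is unfoldable in $V[G][A]$ by the Proposition. Let $B$ be generic for $\mathrm{Add}(\kappa,\mu)$ over $V[G][A]$. This forcing is ${<}\kappa$-closed, so $\kappa$ remains inaccessible. Since $A$ adds no sequences of ordinals of length less than $\kappa$, we may regard $D=A\times B$ as generic over $V[G]$ for $\mathrm{Add}(\kappa,1+\mu)$.

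Let $M\in V[G][D]$ be transitive of size $\kappa$ with $\kappa\in M$. Choose $E\subseteq\kappa\times\kappa$ with $(\kappa,E)\cong(M,\in)$. By the $\kappa^+$-chain condition, a nice name for $E$ uses at most $\kappa$ coordinates. Thus $E\in V[G][D{\restriction}I]$ for some nonempty $I\in V[G]$ of size at most $\kappa$ there.

In $V[G]$, the forcing $\mathrm{Add}(\kappa,I)$ is equivalent to $\mathrm{Add}(\kappa,1)$. So $V[G][D{\restriction}I]$ is itself a $\mathbb Q$-generic extension of $V$, and $M$ has size $\kappa$ in it. By the Proposition, it contains a $\theta$-unfolding of $M$ for every $\theta$. These remain $\theta$-unfoldings in $V[G][D]=V[G][A][B]$. ∎

## 4. Comparison with the original proof

Both proofs use the standard facts about Easton iterations, the master condition $A$, and the reduction to one Cohen set. The following parts of [5] are no longer needed:

- fast function forcing, and the separate theorem that it preserves unfoldability with $j(f)(\kappa)$ prescribed;
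- the canonical form of unfoldability embeddings, and their factorization through seed hulls;
- the verification that the factor models and their generic extensions are closed under ${<}\kappa$-sequences;
- three constructions of generic filters by diagonalization, and three transfers of those filters along factor maps.

They are replaced by the Lemma, the identity $j^*{\restriction}M=j^*(e)\circ e^{-1}$, and Steps 2 and 3.

Like the original, the argument works level by level: it uses one $\theta$-unfolding in $V$ to produce a $\theta$-unfolding in the extension. Hamkins's argument also shows that each canonical ground-model embedding lifts inside his extension. That is not part of the theorem, and we do not claim it for $\mathbb Q$.
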